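# Slime mold computations with large steps: optimal rates, and the convergence of IRLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becker, Bonifaci, Karrenbauer, Kolev and Mehlhorn proved that the discrete directed Physarum dynamics solves positive linear programs. Their step size is proportional to the relative gap $\Phi/\mathrm{opt}$, and their iteration bound is quadratic in $\mathrm{opt}/\Phi$. We remove the gap from the step size, allow every positive starting point, and make the iteration bound linear in $\mathrm{opt}/\Phi$. The coefficient of $\ln(1/\varepsilon)$ in our bound is optimal, up to a constant, over all step-size rules. We also prove that the undirected dynamics converges exponentially to a single optimum, in continuous time and for every step size in $(0,1)$. Step size $1$ gives iteratively reweighted least squares (IRLS). We prove the conjecture of Straszak and Vishnoi that IRLS converges to an optimum from almost every starting point.

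## 1. Introduction

### 1.1 Setting

Let $A\in\mathbb R^{n\times m}$ have full row rank, let $b\ne0$, and let $c>0$ unless stated otherwise. Products, absolute values and logarithms of vectors are coordinatewise.

For $x>0$, let $q(x)$ minimize $\sum_e c_ef_e^2/x_e$ subject to $Af=b$, and let $E(x)$ be the minimum. Then $q_e=x_eA_e^Tp/c_e$ and $E=b^Tp$ for a unique potential $p$. We study
$$x^{k+1}=(1-h_k)x^k+h_k\psi(q^k),\qquad q^k=q(x^k),\qquad t_k=\sum_{i<k}h_i .$$

- The *directed* dynamics has $\psi(q)=q$. Its problem is $\min\{c^Tx:Ax=b,\ x\ge0\}$, assumed feasible, with optimal set $X_\star$.
- The *undirected* dynamics has $\psi(q)=|q|$. Its problem is $\min\{c^T|f|:Af=b\}$.

A *basic solution* is a solution of $Ag=b$, of any signs, supported on linearly independent columns. For either problem, let $\Phi$ be the gap between $\mathrm{opt}$ and the cheapest non-optimal basic feasible solution. If there is none, $\Phi$ is any positive number. Put
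$$\Delta=\Phi/(\mathrm{opt}+\Phi).$$

A *circuit* of a subspace is a nonzero vector of minimal support. Fix $K\ge2$ such that $c^T|z|\le Kc_e|z_e|$ for all circuits $z$ of $\ker A$ and all $e\in\operatorname{supp}z$. Put $h_0=1/(4K)$. For integral $A$ and $m\ge 2$, Cramer's rule allows $K=D\|c\|_1/c_{\min}$, where $D$ is the subdeterminant bound of [1]. Then $h_0$ is exactly the $h_0$ of [1].

### 1.2 Best previous results

**Directed dynamics.** The best bound I know for the discrete dynamics is [1, Theorems 1.4 and 4.2], which improves [2]. It needs a "strongly dominating" start and $h\le\frac12(\Phi/\mathrm{opt})h_0^2$. When $\Phi\le\mathrm{opt}$, the resulting iteration bound for accuracy $\varepsilon$ is at least of order
$$(h_0\Delta)^{-2}\ln(1/\varepsilon).$$
The lower bound in [1] is $\Omega((h\Delta)^{-1}\ln(1/\varepsilon))$ for step size $h$. The conclusion of [1] asks whether the discrete dynamics converges from every positive start, also when some costs are zero. The results of [3, 4] concern continuous time.

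**Undirected dynamics.** Theorem 1.2 of [1] shows that $\dot x=|q|-x$ approaches the optimal set, without a rate; see also [5, 6]. It allows zero costs, and a footnote conjectures that $x_e-|q_e|\to0$ also when $c_e=0$.

In discrete time, Straszak and Vishnoi [7] obtain a $(1+\varepsilon)$-approximation with a step size proportional to $\varepsilon$. They report experimental evidence that a small constant step suffices. For $h=1$ they exhibit bad starting points, and conjecture that the bad points form a null set [7, Conjecture 3.2].

Global linear rates are known for smoothed IRLS under the null space property [8], and for the closely related Lawson algorithm under the Haar condition [9, 10]. We make no such assumptions and do not modify the iteration.

### 1.3 New results

Fix $\ell,U>0$ such that every basic solution $g$ has $c^T|g|\le U$, and $c_e|g_e|\ge\ell$ on its support. For integral data, [1, Lemma 3.1] gives explicit values. Put
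$$\Psi=\max\{U,c^Tx^0\},\qquad \mu=\min\{\ell,\min_ec_ex_e^0\},\qquad L=\ln(8mK\Psi/\mu).$$
Distances are measured in the norm $c^T|\cdot|$.

Call $x>0$ *safe* if every $x'>0$ with $Ax'$ on the segment $[Ax,b]$ satisfies $|f|\le2x'$ for some solution of $Af=b$. Positive feasible points are safe. So are the strongly dominating points of [1] with $\alpha(x)\ge1/2$, by [1, Lemma 4.8].

**Theorem 1.** Start the directed dynamics at any $x^0>0$. First use $h_k=\ell^2/(16U(E(x^k)+U))$ until $t_k\ge L$. This *start-up* takes at most $64(U/\ell)^2L$ steps, and may be skipped if $x^0$ is safe. Let $j=0,1,\dots$ count the subsequent steps. Under either rule below, all iterates are positive.

(a) For a constant step $h\le\min\{h_0,\ \frac12h_0^2\max(\Phi/\mathrm{opt},\,h_0^2)\}$, the distance to $X_\star$ after $j$ steps is at most $\Psi\exp(3L-\frac78\Delta hj)$.

(b) Let $R=2^{17}K^3\ln K$ and $N=4K^3LR$. With step sizes $h_0\min\{1,(1+1/N)^j/R\}$, the distance to $X_\star$ is at most $\varepsilon\le\Psi$ once
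$$j\ \ge\ \frac{3L+\ln(\Psi/\varepsilon)}{h_0\Delta}+O(K^6L\ln^2K).$$

If $x^0$ is feasible, then under rule (b), or rule (a) with $h\le h_0^4/2$, we also have $c^Tx^k\le(1+6L/t_k)\,\mathrm{opt}$ whenever $t_k\ge2L$.

Part (a) permits the step $h_0^4/2$ however small the gap is. Rule (b) uses none of $\Phi$, $\mathrm{opt}$ and $\varepsilon$, and it replaces the previous coefficient of $\ln(1/\varepsilon)$ by its square root. Its additive term is independent of $\Phi$ and $\varepsilon$, and I do not claim that term is optimal. The coefficient is optimal:

**Proposition 2.** For all $M\ge6$ and $0<\Phi\le M$, there is an instance with $\mathrm{opt}=M$, gap $\Phi$, $h_0=\Theta(1/M)$ and a feasible start, on which every positivity-preserving step-size rule needs $\Omega((h_0\Delta)^{-1}\ln(1/\varepsilon))$ steps to come within $\varepsilon\le1/100$ of $X_\star$.

The remaining theorems allow larger constant steps. Their exponents are explicit. Their $O$-constants depend on the instance and the trajectory, and I do not bound them.

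**Theorem 3.** Suppose a directed trajectory with $x^0>0$ satisfies $\delta\le h_k\le1-\delta$ and $x^{k+1}\ge\delta x^k$ for some $\delta>0$ and all $k$. Then $(x^k,p^k)$ converges to a strictly complementary optimal primal-dual pair, and
$$\|x^k-x^\infty\|=O(e^{-\Delta t_k}).$$
The hypothesis holds for every constant $h\le h_0$ from a safe start. It also holds from any positive start for every sufficiently small constant $h$.

This answers the question of [1] positively for $c>0$. With zero costs the answer is no. For $c=(1,0)$ and the constraint $x_1-x_2=1$, we have $q(x)=(0,-1)$ for all $x>0$. So $x_2^k$ becomes negative for all but countably many constant steps.

**Theorem 4.** Let $c\ge0$, with $c^T|z|>0$ for all nonzero $z\in\ker A$. Consider an undirected trajectory with $h_k\in[\delta,1]$, $\delta>0$, whose iterates are positive. (Positivity is automatic if $x^0>0$ and all $h_k<1$.) There is an optimal solution $q^\infty$ with
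$$\|q^k-q^\infty\|+\big\|x^k-|q^\infty|\big\|=O(e^{-\Delta t_k}).$$
The same holds, with $t$ in place of $t_k$, for $\dot x=|q|-x$ and $x(0)>0$.

This strengthens [1, Theorem 1.2] and proves the conjecture in its footnote.

**Theorem 5.** Let $c>0$. Consider IRLS, $x^{k+1}=|q(x^k)|$, with the convention that $q_e=0$ when $x_e=0$. For every $x^0>0$, the sequence $q^k$ converges geometrically. For almost every $x^0>0$, its limit is optimal and the error is $O(e^{-\Delta k})$.

**Ideas and credit.** Theorem 1 starts from the logarithmic potentials of [1, 2, 11, 12]. The new point is Lemma 9: on an optimal support, the relative velocity decays essentially like $1/t$. The total discretization error there is therefore bounded.

Theorems 3–5 follow from one convergence principle, proved by repeatedly removing the dominant coordinates. It uses the monotonicity of Lawson's algorithm [9] and Fisher's variance identity for replicator dynamics. Obtaining linear rates from polyhedral error bounds is in the spirit of Tseng and Luo [13].

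## 2. Preliminaries

For $c>0$, rescale the columns so that $c=\mathbf 1$. Then scale $b$ and $x$ so that $\Psi=1$. Write $u=A^Tp$ and $v=u-\mathbf 1$, so that $q=xu$.

A vector $z$ is *conformal* to $w$ if $z_e\neq0$ implies $z_ew_e>0$. Every vector in a subspace $W$ is a sum of at most $\dim W$ circuits of $W$ conformal to it [14]. Applying this to $\ker[A,-b]$ shows that, if $Af=\beta b$ with $\beta\ge0$, then
$$f=\sum_i\omega_ig^i+\sum_jz^j,\qquad \omega_i>0,\quad\sum_i\omega_i=\beta. \tag{1}$$
Here the $g^i$ are basic solutions and the $z^j$ are circuits of $\ker A$. There are at most $m$ terms, all conformal to $f$.

A nonzero vector $z$ conformal to $q$ has $z^Tu>0$, so it is not in $\ker A$. Hence $q$ is a convex combination of conformal basic solutions $g$. Each of them satisfies $|g|^T|u|=g^Tu=E$. Therefore
$$\ell\le\|q\|_1\le U,\qquad\|u\|_\infty\le E/\ell. \tag{2}$$
In particular $\|x^k\|_1\le1$ along every positive trajectory with steps at most $1$.

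**Lemma 6.** If $Af=b$ and $|f|\le x/\alpha$ with $0<\alpha\le1$, then $\|u\|_\infty\le(K-1)/\alpha$ and $\|v\|_\infty\le K/\alpha$.

*Proof.* Whenever $|u_j|>1/\alpha$, the number $q_j-f_j$ is nonzero and has the sign of $u_j$. Suppose $|u_e|>1/\alpha$, and take a circuit $z$ conformal to $q-f$ with $z_e\ne0$. Then $z_eu_e>0$, and $z_ju_j<0$ only if $|u_j|\le1/\alpha$. So $z^Tu=0$ gives $|z_e||u_e|\le(\|z\|_1-|z_e|)/\alpha$. ∎

Call a directed step *short* if $\|h_kv^k\|_\infty\le1/2$. Since $x^{k+1}=x^k(1+h_kv^k)$, short steps preserve positivity. By Lemma 6, any step $h_k\le h_0$ from a safe point is short, and it leads to a safe point.

For the directed dynamics,
$$Ax^k=\rho_kAx^0+(1-\rho_k)b,\qquad\rho_k=\prod_{i<k}(1-h_i)\le e^{-t_k}.$$

**Lemma 7.** On a positive directed trajectory with steps at most $1$, the point $x^k$ is safe once $t_k\ge L$.

*Proof.* Let $x'>0$ satisfy $Ax'=\rho Ax^0+(1-\rho)b$ with $0\le\rho\le e^{-L}$. Apply (1) to $x'-\rho x^0$, whose negative part has $\ell_1$-norm at most $\rho$. The $g^i$ with a negative entry have total weight at most $\rho/\mu$. The others have total weight at least $1-\rho-\rho/\mu\ge1/2$, and their weighted sum is at most $x'$. ∎

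## 3. Proof of Theorem 1

Fix an optimal basic solution $f^*$ with support $F$. Fix an optimal dual slack $s=\mathbf 1-A^Tp^*\ge0$, so $s_F=0$. Assume all steps so far are short, and define
$$\eta^k=\sum_{i<k}\big(h_iv^i-\ln(1+h_iv^i)\big),\qquad H_k=\max_{e\in F}\eta_e^k,$$
$$d^k=-\sum_{i<k}h_iv^i=\ln x^0-\ln x^k-\eta^k .$$
Then $0\le\eta^k_e\le\sum_{i<k}(h_iv_e^i)^2$. Dropping the index $k$, we have
$$z^Td=t\,\mathbf 1^Tz=t\,s^Tz\qquad(z\in\ker A), \tag{3}$$
$$d_e\le\ln(1/x_e)\ \text{ for all }e,\qquad d_e\ge\ln(1/x_e)-\ln(1/\mu)-H\ \text{ for }e\in F. \tag{4}$$

### 3.1 Only the error on $F$ matters

**Lemma 8.** $\operatorname{dist}(x,X_\star)\le\exp(2L+(1-\Delta)H-\Delta t)$.

*Proof.* Put $\beta=\mu^{-2}e^{(1-\Delta)H-\Delta t}$, and apply (1) to $x-\rho x^0$. There are four kinds of terms other than optimal basic solutions.

- A basic solution with a negative entry has weight $\omega\le\rho/\mu\le\beta$.
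- A circuit with a negative entry has norm at most $K\rho\le K\beta$.
- A nonnegative circuit $z$ has $x_e\ge z_e\ge\|z\|_1/K$ on its support. So (3) and (4) give $\|z\|_1\le Ke^{-t}\le K\beta$.
- A non-optimal basic feasible solution $g$ of weight $\omega$ has $x_e\ge\omega\mu$ on its support. Applying (3) and (4) to $g-f^*$ gives
$$t(\|g\|_1-\mathrm{opt})\le\|g\|_1\ln\frac1{\omega\mu}+\mathrm{opt}\Big(\ln\frac1\mu+H\Big).$$
Since $\mathrm{opt}/\|g\|_1\le1-\Delta$, this yields $\omega\le\beta$.

In the resulting expression for $x$, delete the circuits. Replace $x^0$ and every basic solution outside $X_\star$ by $f^*$. This gives a point of $X_\star$ at distance at most $2\beta+mK\beta\le2mK\beta$. Finally, $2mK\mu^{-2}\le e^{2L}$. ∎

### 3.2 The velocity on $F$ decays

Put $T=K^2L$, $r_k=1+t_k/T$, and
$$\bar\nu(r)=\frac{8K}{r}\Big(1+\frac{\ln r}{L}\Big).$$

**Lemma 9.** If $x^k$ is safe and $H_k\le L$, then $|v_e^k|\le\bar\nu(r_k)$ for all $e\in F$.

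*Proof.* Fix $e\in F$ and put $\nu=|v_e|$. Lemma 6 gives $\|v\|_\infty\le2K$, which suffices when $r\le4$. So assume $t\ge3T\ge6KL$, and put $\zeta=e^{-2KL-3L}/t$. Then $\ln(1/\zeta)\le\frac7{12}t+\ln t<t$, so $\rho<\zeta<e^{-L}$.

Let $y=\rho x^0+(1-\rho)f^*$. Then $Ay=Ax$, $y_j\ge\mu$ on $F$, and $y_j<\zeta$ off $F$.

*Step 1: $x_e\ge e^{-2KL}$.* We may assume $x_e<\mu/2$. A conformal decomposition of $y-x$ contains a circuit $z$ with $z_e\ge\mu/(2m)$. All its nonzero entries have magnitude at least $\mu/(2mK)\ge e^{-L}$.

Thus $z_j>0$ implies $j\in F$, and $z_j<0$ implies $x_j\ge e^{-L}$. In particular $s^Tz\le0$. By (3) and (4),
$$0\ge z^Td\ge z_e\ln(1/x_e)-2L\|z\|_1 .$$
The claim follows from $\|z\|_1\le Kz_e$.

*Step 2: if $x_j\ge2mK\zeta$, then $s_j\le K\ln(1/\zeta)/t$.* We may assume $j\notin F$. A conformal decomposition of $x-y$ contains a circuit $z$ with $z_j\ge K\zeta$. All its nonzero entries have magnitude at least $\zeta$.

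Thus $z_i>0$ implies $x_i\ge\zeta$, and $z_i<0$ implies $i\in F$. Since $\ln(1/\zeta)\ge2L$,
$$ts_jz_j\le t\,s^Tz=z^Td\le\|z\|_1\ln(1/\zeta)\le Kz_j\ln(1/\zeta).$$

*Step 3: $\nu\le K^2\ln(1/\zeta)/t$.* We may assume $\nu\ge1/t$. Step 1 then gives $x_e\nu\ge e^{3L}\zeta\ge8m^2K^3\zeta$.

The vector $w=xv+\rho(x^0-f^*)$ lies in $\ker A$, and $\|w-xv\|_\infty<\zeta$. A conformal decomposition of $w$ contains a circuit $z$ with $|z_e|\ge7mK^3\zeta$. All its nonzero entries have magnitude at least $7mK^2\zeta$.

For $j\in\operatorname{supp}z$, it follows that $v_j$ has the sign of $z_j$ and that $x_j|v_j|\ge6mK^2\zeta$. Since $|v_j|\le2K$, Step 2 applies to every such $j$. Hence
$$|z_e|\nu\le z^Tv=-s^Tz\le\|z\|_1K\ln(1/\zeta)/t,$$
which proves Step 3.

Finally, $\ln t\le\ln r+3L$ and $t\ge\frac34Tr$. So $\nu\le\frac43(5K+L^{-1}\ln r)/r\le\bar\nu(r)$. ∎

### 3.3 Completing the proof

**Start-up.** Put $\theta=\ell/(16U)$. By (2), $\|h_kv^k\|_\infty\le\theta$. Also $h_k(E_k+U)=16U\theta^2$, where $E_k=E(x^k)$. Hence
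$$f^{*T}(\ln x^{k+1}-\ln x^k)\ge h_k(E_k-\mathrm{opt})-\mathrm{opt}\,\theta^2\ge15U\theta^2-2Uh_k .$$
The left sides telescope to at most $UL$, so $15k\theta^2\le L+2t_k$.

Throughout start-up $t_k\le L+1/16$, so $k\theta^2\le L/4$. Thus start-up ends within $64(U/\ell)^2L$ steps, with $H\le L/4$. Its final point is safe by Lemma 7. All later steps are short, and all later points are safe.

**The accumulated error.** Suppose the later steps satisfy $h_i\le\bar h(r_i)$ for a nondecreasing function $\bar h\le h_0$. We have $h_i=T(r_{i+1}-r_i)$ and $r_{i+1}\le\sqrt2\,r_i$. Therefore
$$\sum_ih_i^2\bar\nu(r_i)^2\le128K^4L\int_1^\infty\bar h(r)\Big(1+\frac{\ln r}L\Big)^2\frac{dr}{r^2}. \tag{5}$$
If the right side is at most $L/2$, then Lemma 9 and induction give $H_k\le L$ for all $k$. Since $L\ge\ln16$,
$$\int_1^\infty\Big(1+\frac{\ln r}L\Big)^2\frac{dr}{r^2}=1+\frac2L+\frac2{L^2}\le2 .$$

**Part (a).** For $\bar h=h_0^4/2=1/(512K^4)$, the right side of (5) is at most $L/2$. So $H\le L$, and Lemma 8 gives the claim.

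If instead $h\le\frac12h_0^2\Phi/\mathrm{opt}$, then
$$H\le L/4+4K^2h^2j\le L+\tfrac18(\Phi/\mathrm{opt})hj .$$
Since $(1-\Delta)\Phi/\mathrm{opt}=\Delta$, Lemma 8 again gives the claim.

**Part (b).** We have $N=RT/h_0$. By induction, $r\ge(1+1/N)^j$ up to and including the first $j$ at which the step equals $h_0$. So we may take $\bar h(r)=h_0\min\{1,r/R\}$. Splitting the integral at $R$ bounds (5) by
$$32K^3L\,(1+L^{-1}\ln R)^2(2+\ln R)/R .$$
As $\ln R\le17\ln2+4\ln K$, we have $\ln R\le6L$ and $2+\ln R\le24\ln K$. The bound is thus at most $32\cdot49\cdot24\cdot2^{-17}L<L/2$.

So $H\le L$, and the distance is at most $e^{3L-\Delta t}$. The step equals $h_0$ after $O(N\ln R)=O(K^6L\ln^2K)$ steps. This proves (b).

**The cost bound.** Let $x$ be feasible and $H\le L$. Jensen's inequality gives
$$x^Td\le\|x\|_1\ln(\|x^0\|_1/\|x\|_1)\le L\|x\|_1 .$$
Applying (3) and (4) to $x-f^*$ gives $t(\|x\|_1-\mathrm{opt})\le L\|x\|_1+2L\,\mathrm{opt}$. For $t\ge2L$, this implies the claim. ∎

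## 4. Proof of Proposition 2

In this section we use unscaled coordinates. Take
$$A=(1,1,-1),\quad b=1,\quad c=(M,M+\Phi,1),\quad x^0=(\tfrac12+\tfrac1M,\ \tfrac12,\ \tfrac1M).$$
With $K=\|c\|_1$, we have $8M\le1/h_0\le13M$. The iterates are feasible, and $1/p=x_1/M+x_2/(M+\Phi)+x_3$. Hence
$$\frac1{M+\Phi}\le\frac1p\le\frac{1+(M+1)x_3}M .$$

Since $x_3^{k+1}=x_3^k(1-h_k(1+p^k))$, we have $x_3\le1/M$ throughout, and so $p\ge M/3$. Positivity forces $h_k<3/M\le1/2$. Telescoping gives $\sum_kh_k(M+1)x_3^k\le3/M$.

Next, $x_2^{k+1}=x_2^k(1-h_k\theta_k)$, where $\theta_k=1-p^k/(M+\Phi)$ satisfies $0\le\theta_k\le\min\{1,\Delta+(M+1)x_3^k\}$. Using $1-y\ge e^{-2y}$ on $[0,1/2]$, we get
$$\operatorname{dist}(x^k,X_\star)\ge x_2^k\ge\tfrac12\exp(-1-6\Delta k/M).\qquad∎$$

## 5. A convergence principle

From now on, $\epsilon_k$ denotes any scalar or vector sequence that is $O(\theta^k)$ for some $\theta<1$. A sequence *converges geometrically* if it equals its limit plus $\epsilon_k$. The letters $C$ and $\gamma$ denote positive constants independent of $k$. All three symbols may change between occurrences.

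**Lemma 10.** Let $\phi_k$ be bounded above, let $V_k\ge0$, and let $\xi_k$ be random variables with values in one fixed finite set. Suppose that for all large $k$,
$$\phi_{k+1}\ge\phi_k+\gamma V_k-\epsilon_k,\qquad\operatorname{Var}\xi_k+|\mathbb E\xi_k-\phi_k|\le CV_k+\epsilon_k .$$
Then $V_k=\epsilon_k$.

*Proof.* The first inequality shows that $\phi_k$ converges to some $\phi$, and that $D_k=\phi-\phi_k\ge-\epsilon_k$. By boundedness, the second gives $\mathbb E(\xi_k-\phi_k)^2\le CV_k+\epsilon_k$.

The possible values of $\xi_k$ other than $\phi$ are eventually bounded away from $\phi_k$. So $\Pr(\xi_k\ne\phi)\le CV_k+\epsilon_k$, and hence $D_k\le CV_k+\epsilon_k$.

The first inequality now gives $D_{k+1}\le(1-\gamma)D_k+\epsilon_k$ for some $0<\gamma<1$. Thus $D_k=\epsilon_k$. Using the first inequality once more gives $V_k=\epsilon_k$. ∎

**Proposition 11.** Let $W\subseteq\mathbb R^m$ be a subspace, $a\in\mathbb R^m$ and $\delta>0$. Let $x^k>0$ and $u^k$ satisfy
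$$x^ku^k\in W,\qquad u^k\in a+\epsilon_k+W^\perp .$$
Suppose that one of the following holds for all $k$:

- **(U)** $x^{k+1}=x^k(1-\tau_k+\tau_k|u^k|)$, with $\tau_k\in[\delta,1]$;
- **(D)** $x^{k+1}=x^k(1+\tau_ku^k)\ge\delta x^k$, with $\tau_k\in[\delta,1/\delta]$.

Then $u^k$ converges geometrically. If $a\notin W^\perp$, so does $\pi^k=x^k/\|x^k\|_1$.

*Proof.* We often omit the index $k$.

**Step 0: boundedness.** For $\pi>0$, let $P_\pi a$ minimize $\sum_e\pi_ey_e^2$ over $y\in a+W^\perp$. It is the unique such $y$ with $\pi y\in W$, and it is linear in $a$.

If $y_e\ne0$, take a circuit $z$ of $W$ conformal to $\pi y$ with $z_e\ne0$. Then $|z_e||y_e|\le z^Ty=z^Ta$. There are finitely many circuits up to scaling, so $P_\pi$ is bounded uniformly in $\pi$. (This fact goes back to Dikin.)

Consequently $u^k=\hat u^k+\epsilon_k$, where $\hat u^k=P_{\pi^k}a$ is bounded. If $a\in W^\perp$, then $\hat u^k=0$ and we are done. Assume $a\notin W^\perp$. Steps 1–3 prove that $\pi^k$ converges geometrically.

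**Step 1: case (U).** For $w\ge0$, put
$$S(w)=\inf\Big\{\sum_ew_ey_e^2:\ y\in a+W^\perp\Big\}.$$
This function is homogeneous and concave, hence superadditive. By Step 0 it is Lipschitz on the positive orthant. Cauchy–Schwarz gives
$$S(|z|)\ge(a^Tz)^2/\|z\|_1\qquad(0\ne z\in W). \tag{6}$$
Write
$$S_k=S(\pi^k)=\sum_e\pi_e\hat u_e^2=a^T(\pi\hat u)>0,\qquad\lambda=\pi^T|\hat u|,$$
$$V_k=S_k-\lambda^2=\sum_e\pi_e(|\hat u_e|-\lambda)^2 .$$

*The numbers $S_k$ are bounded away from zero.* Let $\kappa$ be the least nonzero value of $|a^Tz|$ over circuits $z$ of $W$ with $\|z\|_1=1$. Conformal decomposition, superadditivity and (6) give $S(|z|)\ge\kappa|a^Tz|$ for all $z\in W$.

Every circuit $z$ conformal to $\pi\hat u$ has $a^Tz=\hat u^Tz>0$. So $S_k\ge\kappa\lambda$, and hence
$$a^T(\pi u)=(\pi\hat u)^Tu=S_k(1+\epsilon_k),\qquad\pi^T|u|\le S_k/\kappa+\epsilon_k .$$
For large $k$, superadditivity therefore gives
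$$S_{k+1}\ge\frac{(1-\tau+\tau\kappa/2)S_k}{1-\tau+\tau S_k/\kappa+|\epsilon_k|}. \tag{7}$$
Thus eventually $1/S_{k+1}\le\theta/S_k+C$ for a fixed $\theta<1$. So $S_k\ge\gamma$, and also $\lambda\ge S_k/\|\hat u\|_\infty\ge\gamma$.

*Progress.* Put $\pi'=\pi|\hat u|/\lambda$. Then
$$\pi^{k+1}=(1-\vartheta)\pi+\vartheta\pi'+\epsilon_k,\qquad\vartheta=\frac{\tau\lambda}{1-\tau+\tau\lambda}\in[\gamma,1].$$
By (6), $S(\pi')\ge S_k^2/\lambda^2\ge S_k+V_k$. Concavity gives
$$S_{k+1}\ge S_k+\gamma V_k-\epsilon_k. \tag{8}$$
An inequality of the same form holds for $\phi_k=\sqrt{S_k}$.

*The random variable.* Write $\pi\hat u/\lambda=\sum_i\omega_iz^i$, a convex combination of conformal circuits of unit $\ell_1$-norm. Then $\pi'=\sum_i\omega_i|z^i|$. Let $\xi_k$ take the value $a^Tz^i=|z^i|^T|\hat u|$ with probability $\omega_i$. These values lie in a fixed finite set.

We have $\mathbb E\xi_k=S_k/\lambda=\phi_k+O(V_k)$. By Jensen's inequality,
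$$\operatorname{Var}\xi_k\le\mathbb E(\xi_k-\lambda)^2\le\sum_e\pi'_e(|\hat u_e|-\lambda)^2\le CV_k .$$
Lemma 10 gives $V_k=\epsilon_k$. Hence $\|\pi^{k+1}-\pi^k\|_1\le C\sqrt{V_k}+\epsilon_k=\epsilon_k$.

**Step 2: case (D), assuming $\operatorname{dist}(\pi^k,W)=\epsilon_k$.** Now put $\lambda=\pi^Tu$, $V_k=\sum_e\pi_e(u_e-\lambda)^2$ and $\phi_k=a^T\pi$. Then $\phi_k=\lambda+\epsilon_k$ and $a^T(\pi u)=\sum_e\pi_eu_e^2+\epsilon_k$. Also $\delta\le1+\tau\lambda\le C$, and
$$\pi^{k+1}-\pi^k=\frac{\tau\,\pi(u-\lambda\mathbf 1)}{1+\tau\lambda},\qquad\phi_{k+1}-\phi_k=\frac{\tau V_k}{1+\tau\lambda}+\epsilon_k .$$

The polytope $Q=\{z\in W:z\ge0,\ \mathbf 1^Tz=1\}$ is nonempty, since it contains every limit point of $\pi^k$. By Hoffman's bound [15], the distance to a fixed nonempty polyhedron is at most a constant times the violation of its constraints. So $\pi^k=\sum_i\omega_iz^i+\epsilon_k$, where the sum is a convex combination of vertices of $Q$.

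Let $\xi_k$ take the value $a^Tz^i=u^Tz^i+\epsilon_k$ with probability $\omega_i$. Then $\mathbb E\xi_k=\phi_k+\epsilon_k$, and Jensen's inequality gives $\operatorname{Var}\xi_k\le V_k+\epsilon_k$. By Lemma 10, $\|\pi^{k+1}-\pi^k\|_1\le C\sqrt{V_k}=\epsilon_k$.

**Step 3: case (D) in general.** The increments of $x^k$ lie in $W$, so $x^k\in x^0+W$. If $x^0\in W$, Step 2 applies. Assume $x^0\notin W$, and now put
$$M_k=\|x^k\|_1,\qquad\phi_k=a^Tx^k,\qquad V_k=\sum_ex_eu_e^2 .$$
We have $a^T(xu)=V_k+\epsilon_kM_k$. Since $x-x^0\in W$, we also have $x^Tu=\phi_k+O(1)+\epsilon_kM_k$. Therefore
$$\phi_{k+1}\ge\phi_k+\delta V_k-\epsilon_kM_k,\qquad M_{k+1}\le(1+\epsilon_k)M_k+C(1+\max(\phi_k,0)). \tag{9}$$

Write $x=\sum_i\omega_ig^i+\sum_j\beta_jz^j$ in terms of the vertices $g^i$ and unit extreme rays $z^j$ of the polyhedron $(x^0+W)\cap\mathbb R^m_{\ge0}$. Here $\omega$ is a probability vector and $\beta\ge0$. Cauchy–Schwarz gives
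$$\sum_i\omega_i(u^Tg^i)^2+\sum_j\beta_j(u^Tz^j)^2\le CV_k .$$
Moreover,
$$u^Tz^j=a^Tz^j+\epsilon_k,\qquad u^Tg^i=a^Tg^i+(u-a)^Tx^0+\epsilon_k .$$
For large $k$, the rays with $a^Tz^j\ne0$ thus have total weight at most $CV_k$. Letting $\xi_k=a^Tg^i$ with probability $\omega_i$, we obtain
$$\operatorname{Var}\xi_k+|\mathbb E\xi_k-\phi_k|\le CV_k+\epsilon_k. \tag{10}$$
In particular, there is a constant $B\ge1$ such that, for large $k$, $\phi_k\ge B$ implies $V_k\ge\gamma\phi_k$.

Fix $\theta<1$ such that the sequences $\epsilon_k$ in (9) are $o(\theta^k)$. There are two cases.

*Suppose $\phi_k\ge B+\theta^kM_k$ for infinitely many $k$.* At any sufficiently large such $k$, (9) gives, for a fixed $\gamma_0>0$,
$$\phi_{k+1}\ge(1+\gamma_0)\phi_k,\qquad\theta^{k+1}M_{k+1}\le\theta^kM_k+\gamma_0\phi_k .$$
So the supposed inequality persists from then on, and $\phi_k$ grows geometrically. Then so does $M_k\ge\phi_k/\|a\|_\infty$. Since $\pi^k\in x^0/M_k+W$, Step 2 applies.

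*Suppose $\phi_k<B+\theta^kM_k$ for all large $k$.* Then $M_{k+1}\le(1+\epsilon_k)M_k+C$, so $M_k=O(k)$ and $\phi_k$ is bounded above. By (9), (10) and Lemma 10, $V_k=\epsilon_k$. Hence $\|x^{k+1}-x^k\|_1\le C\sqrt{M_kV_k}=\epsilon_k$. The limit of $x^k$ lies in $x^0+W$, so it is nonzero. Thus $\pi^k$ converges geometrically.

**Step 4: induction on $m$.** For $l\ge k$, we have $\pi^lu^l-\pi^ku^k\in W$ and $u^l-u^k\in\epsilon_k+W^\perp$. Taking the inner product gives, uniformly in $l$,
$$\sum_e\pi_e^\infty(u_e^l-u_e^k)^2=\epsilon_k .$$
So $u^k$ converges geometrically on the nonempty set $I=\operatorname{supp}\pi^\infty$.

If its complement $J$ is empty, we are done. Otherwise let $W'$ be the projection of $W$ to the coordinates in $J$. Choose a linear map $G$ with $(Gz,z)\in W$ for all $z\in W'$. Then $x_J^ku_J^k\in W'$, and for each fixed $z\in W'$,
$$z^Tu_J^k=z^Ta_J+(Gz)^T(a_I-u_I^\infty)+\epsilon_k .$$
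Thus $u_J^k\in a'+\epsilon_k+W'^\perp$, where $a'=a_J+G^T(a_I-u_I^\infty)$. The update rules are coordinatewise, so $(x_J^k,u_J^k)$ satisfies the hypotheses in smaller dimension. By induction, $u^k_J$ converges geometrically. ∎

## 6. Proofs of Theorems 3 and 4

We first treat both discrete dynamics with $c=\mathbf 1$, using the notation of Section 2. Note that $\delta k\le t_k\le k$. We use the following elementary fact, valid for $0<\beta<1$:
$$y_{k+1}=(1-h_k)y_k+h_kO(e^{-\beta t_k})\quad\Longrightarrow\quad y_k=O(e^{-\beta t_k}). \tag{11}$$

**Convergence.** By Cauchy–Schwarz and (2), $E_k\ge\|q^k\|_1^2/\|x^k\|_1\ge\ell^2$. Also $E_k$ is bounded above, because eventually $|f|\le Cx^k$ for some solution $f$ of $Af=b$. In the directed case this is Lemma 7. In the undirected case it follows from $x^k\ge\delta|q^{k-1}|$.

Let $W=\{f:Af\in\mathbb Rb\}$, so that $W^\perp=\{A^Ty:b^Ty=0\}$. The vectors $w^k=u^k/E_k$ satisfy
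$$x^kw^k\in W,\qquad w^k\in w^0+W^\perp,\qquad w^0\notin W^\perp .$$
After multiplying each $x^k$ by a suitable positive scalar, the pair $(x^k,w^k)$ satisfies the hypotheses of Proposition 11, with a smaller $\delta$ if necessary. The directed case gives (D) with $\tau_k=h_kE_k/(1-h_k)$. The undirected case gives (U) with $\tau_k=h_kE_k/(1-h_k+h_kE_k)$.

So $\pi^k$ and $w^k$ converge geometrically. For the original iterates,
$$\sum_e\pi_ew_e^2=\frac1{E\|x\|_1}\ge\gamma,\qquad q=\frac{\pi w}{\sum_e\pi_ew_e^2}.$$
Thus $q^k\to q^\infty$ geometrically. By (11), $x^k\to x^\infty=\psi(q^\infty)\neq0$ geometrically. Then $E_k$, $u^k$ and $p^k$ converge geometrically too.

**Optimality.** Put $\sigma_e=1-\psi(u_e^\infty)$ and $\Pi_k(\sigma)=\prod_{i<k}(1-h_i\sigma)$. We have $x_e^{k+1}/x_e^k=1-h_k\sigma_e+\epsilon_k$. Hence
$$x_e^k=\Theta(\Pi_k(\sigma_e))\ \text{ if }\sigma_e<1,\qquad x_e^k=O(\Pi_k(\sigma))\text{ for every }\sigma<1\ \text{ if }\sigma_e\ge1. \tag{12}$$
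Since $x^k$ is bounded, every $\sigma_e$ is nonnegative. So $p^\infty$ is feasible for the dual problem $\max\{b^Tp:\psi(A^Tp)\le\mathbf 1\}$.

By (12), $x_e^\infty>0$ exactly when $\sigma_e=0$. The vector $q^\infty$ is primal feasible, and
$$b^Tp^\infty=\sum_ex_e^\infty(u_e^\infty)^2=\|q^\infty\|_1 .$$
The pair is therefore optimal and strictly complementary.

**The rate off the support.** Suppose $0<\sigma_e<1$. For large $k$, decomposition (1) of $q^k$ has a term with $\omega|g_e|\ge|q_e^k|/m\ge\gamma x_e^k$. The same $g$ occurs for infinitely many $k$. Along this subsequence,
$$x_j^k\ge\gamma|q_j^k|\ge\gamma x_e^k\qquad\text{for all }j\in\operatorname{supp}g .$$
By (12), $\sigma_j\le\sigma_e<1$ for these $j$. So $\psi(u_j^\infty)>0$, and $g_j$ has the sign of $u_j^\infty$. In the directed case this shows that $g\ge0$. In both cases $g$ is feasible, and
$$\mathrm{opt}=g^Tu^\infty=\sum_j|g_j|(1-\sigma_j).$$
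Thus $(1-\sigma_e)\|g\|_1\le\mathrm{opt}<\|g\|_1$. So $\|g\|_1\ge\mathrm{opt}+\Phi$, which gives $\sigma_e\ge\Delta$.

Let $I=\operatorname{supp}x^\infty$, with complement $J$. By (12), both $x_J^k$ and $q_J^k$ are $O(e^{-\Delta t_k})$.

**The rate on the support.** In the undirected case, flip column signs so that $u_I^\infty=\mathbf 1$. In the directed case this already holds. For large $k$, the vector $y_k=A_Ix_I^k-b$ satisfies $y_{k+1}=(1-h_k)y_k-h_kA_Jq_J^k$. By (11),
$$A_I(x_I^kv_I^k)=-y_k-A_Jq_J^k=O(e^{-\Delta t_k}).$$
The vector $v_I^k=A_I^T(p^k-p^\infty)$ can be written as $A_I^Tz$ with $\|z\|\le C\|v_I^k\|$. Taking the inner product with $z$ gives
$$\sum_{e\in I}x_e^k(v_e^k)^2\le C\|v_I^k\|e^{-\Delta t_k}.$$
Since $x_I^k\ge\gamma$, we get $v_I^k=O(e^{-\Delta t_k})$. Summing the increments $h_kx_I^kv_I^k$ gives the stated rate for $x^k$. The rate for $q^k$ follows from $q_I=x_I(1+v_I)$.

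**The last claims of Theorem 3.** From a safe start, all steps $h\le h_0$ are short, so the hypothesis holds.

For an arbitrary start, put $\alpha=e^{-3L/\mu}$ and take $h\le\alpha^2/(2K^2L)\le h_0$. Suppose that all steps so far are short, $t_k\le L$ and $H_k\le1$. Since $f^{*T}v^i\ge-\mathrm{opt}$, we have $f^{*T}\ln x^k\ge-3L\,\mathrm{opt}$. So $x^k_e\ge\alpha$ on $F$.

Lemma 6 gives $\|v^k\|_\infty\le K/\alpha$. By induction, the next step is short and $H_{k+1}\le hK^2\alpha^{-2}t_{k+1}\le1$. This continues until $t_k\ge L$, when the iterate is safe by Lemma 7. Theorem 3 is proved.

**Continuous time.** The trajectory exists and stays positive for all $t$ [1, Theorem 1.2(i) and Section 3.1]. It satisfies $x(t)\ge(1-e^{-t})|\bar q|$, where $\bar q$ is a weighted average of earlier values of $q$. So $E$ is again bounded above and away from zero.

Rescaling $x$ by $e^t$ gives the continuous version of (U), namely $\dot x=\tau x|u|$ with $\tau\in[\delta,1/\delta]$. Write $\epsilon_t$ for exponentially decaying functions. In the notation of Step 1,
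$$\dot\pi=\tau\big(\pi|u|-(\pi^T|u|)\pi\big)=\tau\lambda(\pi'-\pi)+\epsilon_t .$$
We have $\nabla S(\pi)=\hat u^2$. So $\nabla S(\pi)^Tw\ge S(w)$ for $w\ge0$, with equality at $w=\pi$. The estimates behind (7) and (8) now give
$$\dot S\ge\tau S(\kappa-S/\kappa-\epsilon_t),\qquad\dot S\ge\tau\lambda V-\epsilon_t .$$

The first inequality keeps $S$ away from zero. With the second, and the same random variable $\xi$, the proof of Lemma 10 gives $D\ge-\epsilon_t$ and $\dot D\le-\gamma D+\epsilon_t$. Hence $\int_t^\infty V=\epsilon_t$. Since $\|\dot\pi\|_1\le C\sqrt V+\epsilon_t$, Cauchy–Schwarz on unit intervals shows that $\pi$ converges exponentially.

Step 4 is unchanged. The convergence, optimality and rate arguments above then apply with $\Pi_t(\sigma)=e^{-\sigma t}$, and with integrals in place of sums.

**Zero costs.** Let $Z=\{e:c_e=0\}$, with complement $P$. By hypothesis, the columns of $A_Z$ are independent. Choose a matrix $B$ of full row rank with $\ker B=\operatorname{range}A_Z$. Then $Af=b$ is equivalent to $BA_Pf_P=Bb$ together with an affine formula for $f_Z$ in terms of $f_P$.

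If $Bb=0$, then $q$ is constant and optimal, and the claim is immediate. Otherwise $(x_P,q_P)$ follows the dynamics of the reduced system, which has positive costs. Its basic solutions lift to basic solutions of the same cost, so we may use the same $\Phi$. The rate for $q_P$ transfers to $q_Z$ by the affine formula, and then to $x_Z$ by (11). Theorem 4 is proved. ∎

## 7. Proof of Theorem 5

The supports of the IRLS iterates can only shrink, so they stabilize. Restrict to the final support and delete dependent rows. Theorem 4 then gives geometric convergence from every start.

For the second claim, recall that $q(x)$ is a convex combination of basic solutions. We may therefore delete every column used by no basic solution, and then delete dependent rows. This changes neither the sequence $q^k$, nor $\mathrm{opt}$, nor $\Phi$. Let $\mathcal V=\{f:Af=b\}$. If $\mathcal V$ is a point, there is nothing to prove.

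By Theorem 4, it suffices to show that, for almost every $x^0$, no $q^k$ has a zero coordinate.

**The first iterate.** Given $e$, choose a basic solution $g$ with $g_e\ne0$, and let $x=|g|+s\mathbf 1$ with $s>0$. By Lemma 6, $|q_j(x)|\le Ks$ off $\operatorname{supp}g$. So $q(x)\to g$ as $s\to0$. The analytic function $q_e$ is therefore not identically zero. Hence $q(x)$ has full support for almost all $x$.

Call the connected components of $\{f\in\mathcal V:f_e\ne0\text{ for all }e\}$ *cells*. No nonzero kernel vector is conformal to $q(x)$. So whenever $q(x)$ has full support, it lies in a bounded cell.

**The image of a bounded cell.** Let $\mathcal C$ be a bounded cell, and define the analytic map $\mathcal T:\mathcal C\to\mathcal V$ by $\mathcal T(f)=q(|f|)$. We claim that $\mathcal T(\mathcal C)\supseteq\mathcal C$.

By Lemma 6, $|\mathcal T(f)|\le K|f|$. Fix $y\in\mathcal C$, and shrink $\overline{\mathcal C}$ slightly towards $y$. This gives a polytope $Q\subset\mathcal C$, with $y$ in its interior, such that every $f\in\partial Q$ has a coordinate with $K|f_e|<|y_e|$.

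For such $f$, the segment from $f$ to $\mathcal T(f)$ avoids $y$. By homotopy invariance, the Brouwer degree of $\mathcal T|_Q$ at $y$ equals that of the identity, which is $1$. So $y\in\mathcal T(Q)$, proving the claim.

**Null sets.** Consider an analytic map from a connected open set to $\mathcal V$ whose image has nonempty interior. By Sard's theorem, it is a submersion somewhere. By analyticity, it is a submersion almost everywhere. Preimages of null sets under such a map are therefore null.

By the claim, this applies to $\mathcal T$ on each of the finitely many bounded cells. It also applies to $q$ on the positive orthant, whose image contains $\mathcal T(\mathcal C)$.

The set $\mathcal Z$ of points of $\mathcal V$ with a zero coordinate is null in $\mathcal V$. By induction, for each $k$, the points of bounded cells that first reach $\mathcal Z$ after $k$ iterations form a null set. The union of these sets and $\mathcal Z$ is null, and so is its preimage under $q$. Every $x^0$ outside this preimage has positive iterates forever. Theorem 4 with $h_k=1$ completes the proof. ∎
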